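\documentclass{amsart}
\title{Absorbing games evaluated by finitely additive measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\E}{E}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\e}{\varepsilon}
\newcommand{\lv}{\underline{v}}
\newcommand{\uv}{\overline{v}}

\begin{document}

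\begin{abstract}
We determine the lower and upper values of every finite zero-sum absorbing game when the expected stage payoffs are evaluated by an arbitrary diffuse finitely additive probability on the stages.
Both values depend on the evaluation through a single number $\alpha$. This is the mass of the part of the evaluation that can be approximated by limits of averages over families of finite sets of at most exponential growth.
For the Big Match, the lower value is $\alpha/(1+\alpha)$.
This settles the question, left open by a recent example of Neyman, of which Banach limits give the Big Match a value.
Using the solution of Talagrand's convexity problem, we also show that these are exactly the Lebesgue measurable ones.
\end{abstract}

\maketitle

The theorem of Mertens and Neyman \cite{MN} gives each player of a finite stochastic game strategies that are nearly optimal for all patient evaluations of the payoffs at once. After recalling this, Neyman \cite{Ney26} remarks, ``It is natural to ask whether these simultaneous guarantees extend to all translation-invariant charges.'' He shows that they do not, and that the value can fail to exist even when one charge is fixed in advance. His example is the Big Match of Blackwell and Ferguson \cite{BF}, whose upper value is $1/2$ under every charge. He constructs two particular Banach limits whose mixtures, with weights $\alpha$ and $1-\alpha$, give it lower value $\alpha/(1+\alpha)$. This leaves the problem of deciding which charges give the game a value, and of finding the lower value under the others. In this paper we solve that problem for the Big Match and all charges, and more generally for all finite absorbing games and all diffuse charges.

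The answer depends on how many finite sets are needed to express the charge as a limit of finite averages. Call a family of finite sets \emph{thin} if the number of its members of size $n$ grows at most exponentially in $n$. We show that a diffuse charge splits uniquely into a \emph{tame} part, which is approximated by limits of averages over thin families, and a \emph{wild} part, which dominates no such limit. On the tame part, a player can keep statistics of the opponent's actions and make deviations costly. On the wild part, statistics are of no use, and a player can do no better than to repeat one mixed action. The lower and upper values of an absorbing game are then explicit functions of the mass $\alpha$ of the tame part (Theorem \ref{main}). In particular, Neyman's formula holds for every diffuse charge. Moreover, the Big Match has a value under a diffuse charge exactly when every absorbing game does, and exactly when the charge obeys the strong law of large numbers (Theorem \ref{equiv}).

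Kohlberg \cite{Koh} proved that absorbing games have a uniform value. His theorem, like that of \cite{MN}, covers the charges that lie between the lower and upper Ces\`aro limits, which are the patient valuations of \cite{Ney23}. The tame charges form a much larger class. For instance, it contains every limit of averages over windows that start at stage $t$ and have length at least $c\log t$, however small $c>0$ is. General countably additive weights were studied by Ziliotto \cite{Zil}, who showed that uniform guarantees do not extend to them. We do not treat stochastic games with several non-absorbing states. Our results show only that tameness is necessary for all of those games to have a value.

Several ideas in the proofs come from earlier work. Lemma \ref{fragments} is a form of the theorem of Park and Pham on selector processes \cite{PP}, and we prove it by their method of minimal fragments, as simplified by Bednorz, Martynek and Meller \cite{BMM}. The strategy in \S\ref{lower} combines the approach of \cite{BF,Koh} with exponential weights for experts who are active only at certain stages, as in \cite{FSSW}. In \S\ref{upper} we follow \cite{Ney26} in letting the second player toss coins and then selecting atypical outcomes from a set of positive probability. Otherwise, \S\ref{charges} and \S\ref{games} use only classical tools. The recent theorem of Hua, Song and Tudose \cite{HST} is needed for one implication of Theorem \ref{equiv} and nowhere else.

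The paper has three sections. In \S\ref{charges}, we define tame and wild charges and prove the decomposition. In \S\ref{games}, we compute the values of absorbing games and specialize to the Big Match. In \S\ref{measurable}, we identify the tame charges with the measurable charges of Fremlin and Talagrand \cite{FT}.

\section{Charges and finite averages}
\label{charges}

Let $\N=\{1,2,\dots\}$. A \emph{charge} on a countable set is a nonnegative finitely additive measure on all of its subsets, of total mass at most $1$. It is a \emph{probability charge} if its mass is $1$, and it is \emph{diffuse} if it vanishes on finite sets. Charges are on $\N$ unless we say otherwise. We write $\mu(f)$ for the integral of a bounded sequence $f$, and $\|\mu-\nu\|=\sup\{|\mu(f)-\nu(f)| : |f|\leq 1\}$. For a nonempty finite $z\subseteq\N$, let
$$\av_z(f)=|z|^{-1}\sum_{t\in z}f_t.$$

We identify a set $a\subseteq\N$ with its indicator $\chi_a\in\{0,1\}^\N$. For $0<\pi<1$, let $P_\pi$ be the law of the random set that contains each $t$ independently with probability $\pi$. If $\lambda$ is a Borel probability on $\{0,1\}^\N$, then its \emph{mean} is the sequence $\bar\lambda_t=\lambda\{a : t\in a\}$.

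\subsection{Thin families}

\begin{definition}
A family $\cZ$ of nonempty finite subsets of $\N$ is \emph{thin} if $\sum_{z\in\cZ}e^{-C|z|}<\infty$ for some $C$. A \emph{thin average} is a charge of the form
$$\beta(f)=\int_{\cZ}\av_z(f)\,d\theta(z),$$
where $\cZ$ is thin and $\theta$ is a diffuse probability charge on $\cZ$. A diffuse charge is
\begin{itemize}
\item \emph{tame} if it is a norm limit of charges $b\beta$, where $0\leq b\leq1$ and $\beta$ is a thin average;
\item \emph{wild} if it dominates no $b\beta$ with $b>0$ and $\beta$ a thin average.
\end{itemize}
\end{definition}

A thin family has finitely many members of each size, so thin averages are diffuse. The union of two thin families is thin, so the thin averages form a convex set.

The initial segments of $\N$ form a thin family. By the Hahn--Banach theorem, the corresponding thin averages are the probability charges that are bounded above by the upper Ces\`aro limit. More generally, if $c>0$ and $\ell(t)\geq c\log t$, then the windows $\{t,\dots,t+\ell(t)\}$ form a thin family. Thin averages over intervals are translation-invariant, and they may concentrate on sets of density zero.

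\subsection{A test for tame charges}

The constant $C$ in the definition of thinness may be large, while our strategies can afford only a small exponential rate. The next lemma closes this gap, at the price of weights that depend on $\theta$.

\begin{lemma}
\label{weights}
Suppose $\cZ$ is thin, $\theta$ is a diffuse probability charge on $\cZ$, and $c,\e>0$. There is a summable family of numbers $w_z>0$, $z\in\cZ$, such that $\theta(\cA)\leq\e$ for every $\cA\subseteq\cZ$ with $\sum_{z\in\cA}w_ze^{c|z|}<\infty$.
\end{lemma}

\begin{proof}
For $k\geq0$, let $\cI_k$ be the ideal of all $\cA\subseteq\cZ$ with $\sum_{z\in\cA}e^{-kc|z|}<\infty$. These ideals increase with $k$, $\cI_0$ consists of the finite sets, and $\cZ\in\cI_n$ for some $n\geq1$. Choose $\emptyset=\cA_0\subseteq\cA_1\subseteq\dots\subseteq\cA_n=\cZ$ such that $\cA_k\in\cI_k$ and
$$\theta(\cA_k)\geq\sup\{\theta(\cA) : \cA\in\cI_k\}-\e/n.$$
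Then every member of $\cI_k$ that is disjoint from $\cA_k$ has charge at most $\e/n$.

For $z\in\cA_k\setminus\cA_{k-1}$, put $w_z=e^{-kc|z|}$. These numbers are summable. If $\sum_{z\in\cA}w_ze^{c|z|}<\infty$, then for $1\leq k\leq n$, the set $\cA\cap(\cA_k\setminus\cA_{k-1})$ belongs to $\cI_{k-1}$ and is disjoint from $\cA_{k-1}$. Hence $\theta(\cA)\leq\e$.
\end{proof}

\begin{proposition}
\label{test}
Suppose $\rho$ is tame and $\e,\kappa>0$. There are a thin family $\cZ$ and numbers $w_z>0$ with $\sum_{z\in\cZ}w_z\leq\e$ such that the function
$$\Phi(f)=\sum_{z\in\cZ}w_z\exp\Big(\kappa\sum_{t\in z}(f_t-\e)\Big)$$
has the following property. If $F$ is a random element of $[-1,1]^\N$ and $\E\Phi(F)<\infty$, then the sequence $f_t=\E F_t$ satisfies $\rho(f)\leq4\e$.
\end{proposition}

\begin{proof}
Choose $b\in[0,1]$ and a thin average $\beta$, given by $\cZ$ and $\theta$, with $\|\rho-b\beta\|\leq\e$. Apply Lemma \ref{weights} with $c=\kappa\e$, and rescale the weights so that their sum is at most $\e$. By Jensen's inequality, $\Phi(f)<\infty$. If $\cA=\{z\in\cZ : \av_z(f)>2\e\}$, then $\sum_{z\in\cA}w_ze^{c|z|}\leq\Phi(f)$, so $\theta(\cA)\leq\e$. Thus $\beta(f)\leq3\e$ and $\rho(f)\leq4\e$.
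\end{proof}

We will use this together with the inequality
\begin{equation}
\label{exp}
e^{\kappa(d-\e)}\leq1+\kappa d\qquad\text{for } |d|\leq1,\ 0<\e<1,\ 0<\kappa\leq\e/4,
\end{equation}
which holds because $e^y\leq1+y+y^2$ for $|y|\leq1$.

\begin{corollary}
\label{lln}
Suppose $\rho$ is tame and $\pi,\e\in(0,1)$. There is a Borel set $B$ with $P_\pi(B)\geq1-\e$ such that $\rho(\bar\lambda)\leq\pi+4\e$ for every Borel probability $\lambda$ on $B$.
\end{corollary}

\begin{proof}
Take $\Phi$ from Proposition \ref{test} with $\kappa=\e/4$. By \eqref{exp} and independence, $\int\Phi(\chi_a-\pi)\,dP_\pi(a)\leq\e$. Let $B=\{a : \Phi(\chi_a-\pi)\leq1\}$, and apply the proposition to $F=\chi_a-\pi$, where $a$ has law $\lambda$.
\end{proof}

\subsection{Wild charges and random sets}

We now show that wild charges violate Corollary \ref{lln} as badly as possible. By a \emph{weighting} we mean a finitely supported probability on $\N$.

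\begin{lemma}
\label{fragments}
Suppose $\pi,\delta\in(0,1)$ and $K$ is a Borel set with $P_\pi(K)>0$. Let $\cW$ be the set of weightings $w$ such that $w(a)\leq1-\delta$ for all $a\in K$. Then there is a thin family $\cZ$ such that the support of each $w\in\cW$ contains a member of $\cZ$.
\end{lemma}

\begin{proof}
For each $w\in\cW$, list the support of $w$ in order of nonincreasing weight. Let $\mathcal S$ be the countable set of lists so obtained. For $S\in\mathcal S$ and $k$ at most the length of $S$, let $S_k$ be the set of its first $k$ entries. The weighting $w$ is a convex combination of the uniform distributions on the sets $S_k$. Hence for each $a\in K$ there is $k\geq1$ with $|S_k\setminus a|\geq\delta k$. Let $k(S,a)$ be the largest such $k$, and put
$$z(S,a)=S_{k(S,a)}\setminus a\neq\emptyset.$$
Let $\cZ(a)$ consist of the $\subseteq$-minimal members of $\{z(S,a) : S\in\mathcal S\}$. The support of each $w\in\cW$ contains a member of $\cZ(a)$, so it suffices to find $a\in K$ for which $\cZ(a)$ is thin.

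\begin{claim}
For each $b\subseteq\N$ and $n\geq1$, at most $2^{n/\delta}$ sets $z\subseteq b$ of size $n$ satisfy $b\setminus z\in K$ and $z\in\cZ(b\setminus z)$.
\end{claim}

\begin{proof}
Suppose $z'$ is one such set. Let $a'=b\setminus z'$, choose $S$ with $z'=z(S,a')$, and let $k'=k(S,a')$. Then $k'\leq n/\delta$ and $z'\subseteq S_{k'}\subseteq b$. Now let $z$ be any such set, and let $a=b\setminus z$. For $k>k'$,
$$|S_k\setminus a|\leq|S_k\setminus b|+n=|S_k\setminus a'|<\delta k.$$
Thus $k(S,a)\leq k'$, and $z(S,a)\subseteq S_{k'}\setminus a\subseteq z$. Since $z$ is minimal, $z=z(S,a)$. So $z$ is a subset of the fixed set $S_{k'}$.
\end{proof}

If $|z|=n$, then on the sets disjoint from $z$, the map $a\mapsto a\cup z$ multiplies $P_\pi$-measure by $(\pi/(1-\pi))^n\geq\pi^n$. Summing over $z$ and applying the claim, we get
$$\int_K|\{z\in\cZ(a) : |z|=n\}|\,dP_\pi(a)\leq\big(2^{1/\delta}/\pi\big)^n.$$
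If $e^C>2^{1/\delta}/\pi$, it follows that $\sum_{z\in\cZ(a)}e^{-C|z|}<\infty$ for almost every $a\in K$.
\end{proof}

\begin{proposition}
\label{wild}
Suppose $\nu$ is wild, $\pi,\e\in(0,1)$, and $B$ is a Borel set with $P_\pi(B)>0$. Then there is a Borel probability $\lambda$ on $B$ such that $\nu(1-\bar\lambda)\leq\e$.
\end{proposition}

\begin{proof}
Let $\delta=\e/2$, let $K\subseteq B$ be a compact set of positive measure, and let $\cW$ and $\cZ$ be as in Lemma \ref{fragments}. Call $A\subseteq\N$ \emph{large} if $\nu(\N\setminus A)\leq\delta$.

Suppose first that some large set $A$ contains the support of no member of $\cW$. Then for each weighting $w$ on $A$ there is $a\in K$ with $w(a)>1-\delta$. By the minimax theorem, for each finite $A_0\subseteq A$ there is a Borel probability $\lambda$ on $K$ with $\bar\lambda\geq1-\delta$ on $A_0$. The Borel probabilities on $K$ form a compact space on which each $\bar\lambda_t$ is continuous, so a single $\lambda$ has $\bar\lambda\geq1-\delta$ on all of $A$. Then $\nu(1-\bar\lambda)\leq2\delta$, as required.

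It remains to rule out the other case, in which every large set contains a member of $\cZ$. Since $\nu$ is diffuse, every large set then contains infinitely many members of $\cZ$. If $f\geq0$ is bounded and $s>\nu(f)/\delta$, then $\{t : f_t\leq s\}$ is large. Therefore
$$\liminf_{z\in\cZ}\big(\delta\av_z(f)-\nu(f)\big)\leq0,$$
where the lower limit is along the cofinite subsets of $\cZ$. Thus the functions $z\mapsto\delta\av_z(f)-\nu(f)$, for bounded $f\geq0$, form a convex cone in $\ell^\infty(\cZ)$ that is disjoint from the open convex cone $\{h : \liminf h>0\}$. By the Hahn--Banach theorem, some continuous linear functional $\theta$ is nonpositive on the first cone and positive on the second. We may assume that $\theta(1)=1$. If $h$ is nonnegative, or finitely supported of any sign, then $\theta(h+s)>0$ for all $s>0$, so $\theta(h)\geq0$. Hence $\theta$ is a diffuse probability charge on $\cZ$. The corresponding thin average $\beta$ satisfies $\delta\beta\leq\nu$, which contradicts the wildness of $\nu$.
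\end{proof}

\subsection{The decomposition}

\begin{theorem}
\label{decomp}
Every diffuse charge $\mu$ can be written uniquely as $\rho+\nu$, where $\rho$ is tame and $\nu$ is wild. For every $\e>0$, there is $N\subseteq\N$ such that
\begin{equation}
\label{split}
\rho(\N\setminus N)+\nu(N)\leq\e.
\end{equation}
\end{theorem}

\begin{proof}
We first prove \eqref{split} for an arbitrary tame $\rho$ and wild $\nu$. Apply Corollary \ref{lln} with $\pi=\e<1$, and then apply Proposition \ref{wild} to the resulting set. We obtain $\lambda$ with $\rho(\bar\lambda)\leq5\e$ and $\nu(1-\bar\lambda)\leq\e$. The set $N=\{t : \bar\lambda_t<1/2\}$ satisfies \eqref{split} with $12\e$ in place of $\e$, which suffices.

For existence, let $\nu_0=\mu$. Given $\nu_n$, let $s_n$ be the supremum of all $b\geq0$ such that $b\beta\leq\nu_n$ for some thin average $\beta$. Choose such a pair $b_n,\beta_n$ with $b_n\geq s_n/2$, and let $\nu_{n+1}=\nu_n-b_n\beta_n$. Then $\rho=\sum_nb_n\beta_n$ is tame. Since $\sum_nb_n\leq1$, we have $s_n\to0$, so $\mu-\rho$ is wild.

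For uniqueness, suppose $\rho+\nu=\rho'+\nu'$ are two decompositions. For all $A,N\subseteq\N$,
$$\rho(A)\leq\mu(A\cap N)+\rho(\N\setminus N)\leq\rho'(A)+\nu'(N)+\rho(\N\setminus N).$$
By \eqref{split} for $\rho$ and $\nu'$, we get $\rho\leq\rho'$. The reverse inequality is symmetric.
\end{proof}

We write $\alpha(\mu)=\rho(\N)$ for the mass of the tame part of $\mu$.

\section{Absorbing games}
\label{games}

An \emph{absorbing game} is given by nonempty finite sets $I,J$ and functions $g,g^*,p : I\times J\to[0,1]$. At each stage, Players 1 and 2 simultaneously choose $i\in I$ and $j\in J$, knowing all past actions, and Player 2 pays $g(i,j)$ to Player 1. With probability $p(i,j)$ the game is then \emph{absorbed}, and the payoff is $g^*(i,j)$ at every later stage. Otherwise the players choose again. Bounding the payoffs by $0$ and $1$ is only a normalization.

For behavior strategies $\sigma,\tau$ of the two players, let $\gamma_t(\sigma,\tau)$ be the expected payoff at stage $t$. As in \cite{Ney26}, the \emph{lower and upper values} under a probability charge $\mu$ are
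$$\lv(\mu)=\sup_\sigma\inf_\tau\mu(\gamma(\sigma,\tau)),\qquad\uv(\mu)=\inf_\tau\sup_\sigma\mu(\gamma(\sigma,\tau)).$$
The game \emph{has a value} under $\mu$ if these are equal.

\subsection{The value formula}

We extend functions on $I\times J$ bilinearly to mixed actions $x$ and $y$, and we write $\val$ for the value of a matrix game. For $u\in\R$, let
$$D_u(i,j)=p(i,j)\big(g^*(i,j)-u\big).$$
This is the expected gain from absorption, measured against the target $u$. Note that $|D_u|\leq p$ when $0\leq u\leq1$. Define
\begin{align*}
r^-(u)&=\sup_x\lim_{s\to\infty}\min_j\,(g+sD_u)(x,j),\\
r(u)&=\lim_{s\to\infty}\val(g+sD_u),\\
r^+(u)&=\inf_y\lim_{s\to\infty}\max_i\,(g+sD_u)(i,y).
\end{align*}
If $\val D_u>0$, then all three are $+\infty$, and if $\val D_u<0$, then all three are $-\infty$. If $\val D_u=0$, then $r(u)$ is the derivative of $\val$ at $D_u$ in the direction $g$, which exists by a theorem of Mills \cite{Mills}. In this case, call $x$ \emph{safe} if $D_u(x,j)\geq0$ for all $j$. Then
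\begin{equation}
\label{rminus}
r^-(u)=\sup_{x\text{ safe}}\ \min\{g(x,j) : D_u(x,j)=0\},
\end{equation}
and $0\leq r^-(u)\leq r(u)\leq r^+(u)\leq1$. All three functions are nonincreasing. When they are infinite, we take any convex combination of them to be their common value.

\begin{theorem}
\label{main}
Suppose $\mu$ is a diffuse probability charge and $\alpha=\alpha(\mu)$. Then in every absorbing game,
\begin{align*}
\lv(\mu)&=\sup\{u : \alpha r(u)+(1-\alpha)r^-(u)\geq u\},\\
\uv(\mu)&=\sup\{u : \alpha r(u)+(1-\alpha)r^+(u)\geq u\}.
\end{align*}
\end{theorem}

When $\alpha=1$, both expressions reduce to Kohlberg's formula for the uniform value \cite{Koh}. Both sets above contain $0$ and contain no $u>1$. For a nonincreasing function $h$, we have $\sup\{u : h(u)\geq u\}=\inf\{u : h(u)\leq u\}$. Hence the second formula follows from the first, applied to the game in which the players are exchanged and each payoff is subtracted from $1$. The first formula follows from Propositions \ref{p1} and \ref{p2} below.

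For both proofs, we fix $u\in[0,1]$ and the decomposition $\mu=\rho+\nu$, and we drop $u$ from the notation $D_u,r(u),r^-(u)$. Given a pair of strategies, let $T\leq\infty$ be the stage at which absorption occurs. On the event $T\geq t$, let $x_t,y_t$ be the mixed actions and $i_t,j_t$ the realized actions at stage $t$. Since $i_t$ and $j_t$ are independent given the past, in an expectation over this event we may replace $i_t$ by $x_t$, or $j_t$ by $y_t$. In particular,
\begin{equation}
\label{vanish}
\E[p(x_t,j_t);T\geq t]=\Pr(T=t)\to0.
\end{equation}
Put
$$G=\E[g^*(i_T,j_T)-u;T<\infty]=\sum_t\E[D(x_t,j_t);T\geq t].$$
Then, as $t\to\infty$,
\begin{equation}
\label{payoff}
\gamma_t=u+G+\E[g(x_t,j_t)-u;T\geq t]+o(1).
\end{equation}
A diffuse charge gives integral zero to every sequence that tends to zero.

\subsection{A strategy for Player 1}
\label{lower}

\begin{proposition}
\label{p1}
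If $\alpha r+(1-\alpha)r^-\geq u$, then $\lv(\mu)\geq u$.
\end{proposition}

\begin{proof}
If $\val D>0$, then Player 1 can repeat an $x$ with $D(x,j)>0$ for all $j$. This ensures that $T<\infty$ almost surely and $G\geq0$, and we are done by \eqref{payoff}. So assume $\val D=0$. Fix $\e\in(0,1)$ and a set $N$ as in \eqref{split}.

We choose three mixed actions. By \eqref{rminus}, there is a safe $x^*$ such that $g(x^*,j)\geq r^--\e$ whenever $D(x^*,j)=0$. For the remaining $j$ we have $p(x^*,j)>0$. Thus for some constant $C$,
\begin{equation}
\label{xstar}
g(x^*,j)\geq r^--\e-Cp(x^*,j)\qquad\text{for all }j.
\end{equation}
For each integer $s\geq1$, let $x(s)$ be optimal in the matrix game $g+sD$. The value of this game lies in $[0,1]$, so $D(x(s),j)\geq-1/s$. Hence there is a safe $x^0$ to which $x(s)$ converges along a subsequence. Fix $s\geq4/\e$ such that $x^1=x(s)$ satisfies $\|x^1-x^0\|_1\leq\e$, and such that $r'=\val(g+sD)\geq r-\e$. Let $\kappa=1/s$ and $d(j)=r'-g(x^1,j)\in[-1,1]$. Then
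$$D(x^1,j)\geq\kappa d(j)\qquad\text{for all }j.$$

Let $\cZ$, $w_z$ and $\Phi$ be given by Proposition \ref{test} for $\rho,\e,\kappa$. We define the strategy together with random variables $d_t\in[-1,1]$. Given $d_1,\dots,d_{t-1}$, let
$$w_z(t)=w_z\exp\Big(\kappa\sum_{k\in z,\ k<t}(d_k-\e)\Big),\qquad W_t=\sum_{z\in\cZ}w_z(t),\qquad\Lambda_t=\sum_{z\in\cZ,\ z\ni t}w_z(t).$$
Let $R\leq\infty$ be the first $t$ with $W_t>1$. At a stage $t\leq T$, Player 1 plays
$$x_t=\begin{cases}
(1-\Lambda_t)x^0+\Lambda_tx^1 & \text{if } t\in N \text{ and } t<R,\\
x^* & \text{otherwise.}
\end{cases}$$
The first line is a mixed action because $\Lambda_t\leq W_t\leq1$. When the first line is used, put $d_t=d(j_t)$. At all other stages, including those after $T$, put $d_t=0$.

Fix any strategy of Player 2. If $t\leq T$ and $t<R$, then \eqref{exp} and the safety of $x^0$ and $x^*$ give
$$W_{t+1}-W_t\leq\kappa d_t\Lambda_t\leq D(x_t,j_t).$$
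If $R\leq t\leq T$, then $D(x_t,j_t)\geq0$. Thus for each $n$,
$$\sum_{t\leq\min(T,n)}D(x_t,j_t)\geq W_{\min(T+1,\,n+1,\,R)}-W_1.$$
The right-hand side is always at least $-\e$, and it is at least $1-\e$ when $R\leq n$ and $T=\infty$. Taking expectations and letting $n\to\infty$, we get
$$G\geq\Pr(R<\infty,\ T=\infty)-\e.$$
Let $H$ be the event that $R=T=\infty$. Put $q=\Pr(H)$ and $h_t=\E[g(x_t,j_t);H]$. Since $g-u\geq-1$ and $\Pr(t\leq T<\infty)\to0$, \eqref{payoff} now gives
\begin{equation}
\label{reduce}
\gamma_t\geq u-\e+h_t-qu+o(1).
\end{equation}

It remains to estimate $\mu(h)$. On $H$, Fatou's lemma shows that $\Phi((d_t)_t)\leq\liminf_tW_t\leq1$. Also $\Phi(0)\leq\e$. So Proposition \ref{test} applies to $F_t=\chi_Hd_t$, and the sequence $f_t=\E[d_t;H]$ satisfies $\rho(f)\leq4\e$. For $t\in N$, we have on $H$ that
$$g(x_t,j_t)\geq g(x^1,j_t)-\e\geq r-2\e-d_t.$$
For $t\notin N$, we have $f_t=0$ and $h_t\geq0$. Hence $h\geq qr-2\e-f-\chi_{\N\setminus N}$, and
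$$\rho(h)\geq\alpha qr-6\e-\rho(\N\setminus N).$$
For $t\notin N$, \eqref{xstar} and \eqref{vanish} give $h_t\geq qr^--\e+o(1)$. Hence
$$\nu(h)\geq(1-\alpha)qr^--\e-\nu(N).$$
Adding these, we get $\mu(h)\geq qu-8\e$. By \eqref{reduce}, the strategy guarantees $u-9\e$.
\end{proof}

\subsection{Replies for Player 2}
\label{upper}

\begin{proposition}
\label{p2}
If $\alpha r+(1-\alpha)r^-\leq u$, then $\lv(\mu)\leq u$.
\end{proposition}

\begin{proof}
If $\val D<0$, then Player 2 can repeat a $y$ with $D(i,y)<0$ for all $i$, and we are done by \eqref{payoff}. So assume $\val D=0$. Fix $\e\in(0,1)$ and a set $N$ as in \eqref{split}.

\begin{claim}
There are constants $C$ and $\pi\in(0,1)$ such that for every mixed action $x$ of Player 1, there are mixed actions $y,y^0,y^1$ of Player 2 with:
\begin{enumerate}
\item $D(x,y)\leq0$ and $g(x,y)\leq r+\e+Cp(x,y)$;
\item $(1-\pi)D(x,y^0)+\pi D(x,y^1)\leq0$ and $g(x,y^1)\leq r^-+\e+Cp(x,y^1)$.
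\end{enumerate}
\end{claim}

\begin{proof}
Choose $s>0$ such that $\val(g+s'D)\leq r+\e$ for all $s'\geq s$. Every convex combination of the two functions $y\mapsto D(x,y)$ and $y\mapsto(g+sD)(x,y)-r-\e$ is then nonpositive at some $y$. By the minimax theorem, a single $y$ makes both nonpositive. Since $-D\leq p$, this gives (1) for any $C\geq s$.

For (2), let $X$ be the polytope of safe actions. By Hoffman's theorem \cite{Hof}, the distance from a point to the solution set of a consistent finite system of linear inequalities is at most a constant times the largest violation. Since $\val D=0$, this gives $c>0$ such that
$$\min_jD(x,j)\leq-c\dist(x,X)$$
for every mixed action $x$, where the distance is in $\ell^1$. Let $y^0$ be a pure action attaining this minimum, let $x'\in X$ be nearest to $x$, and let $\ell=\|x-x'\|_1$. Put $\pi=c/(1+c)$.

If $\ell>\e$, let $y^1=y^0$. Then $p(x,y^1)\geq c\e$, so (2) holds for any $C\geq1/(c\e)$. If $\ell\leq\e$, use \eqref{rminus} to find a pure action $y^1$ with $D(x',y^1)=0$ and $g(x',y^1)\leq r^-$. Then $g(x,y^1)\leq r^-+\e$, and
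$$(1-\pi)D(x,y^0)+\pi D(x,y^1)\leq-(1-\pi)c\ell+\pi\ell=0.\qedhere$$
\end{proof}

Fix a strategy $\sigma$ of Player 1. For each $a\subseteq\N$, define a strategy $\tau_a$ as follows. At stage $t$, Player 2 computes the mixed action $x_t$ that $\sigma$ prescribes, and takes the corresponding $y,y^0,y^1$ from the claim. He plays $y$ if $t\in N$, he plays $y^1$ if $t\in a\setminus N$, and he plays $y^0$ otherwise. Let $G(a)$ and $q(a)$ be the values of $G$ and $\Pr(T=\infty)$ under $\sigma$ and $\tau_a$. These are Borel functions of $a$, being pointwise limits of continuous ones.

The law of the play before stage $t$ depends only on $a\cap\{1,\dots,t-1\}$. Therefore, by the claim, each term of the series for $G(a)$ has a nonpositive $P_\pi$-integral. The partial sums lie in $[-1,1]$, so $\int G\,dP_\pi\leq0$, and the set $B=\{a : G(a)\leq0\}$ has positive measure. By Proposition \ref{wild}, there is a Borel probability $\lambda$ on $B$ with $\nu(1-\bar\lambda)\leq\e$. Let Player 2 choose $a$ according to $\lambda$ and then follow $\tau_a$. By Kuhn's theorem \cite{Aum}, this is equivalent to a behavior strategy $\tau$.

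Let $c_t=r$ for $t\in N$, and let $c_t=r^-$ for $t\notin N$. Under $\sigma$ and $\tau_a$,
$$g(x_t,y_t)\leq c_t+\e+Cp(x_t,y_t)+\chi_{\N\setminus N}(t)(1-\chi_a(t)).$$
By \eqref{vanish} and \eqref{payoff}, for each $a\in B$,
$$\gamma_t(\sigma,\tau_a)\leq u+q(a)(c_t-u)+\e+\chi_{\N\setminus N}(t)(1-\chi_a(t))+o(1).$$
The error terms are bounded uniformly in $a$ and $t$. So by dominated convergence, with $q=\int q(a)\,d\lambda(a)$,
$$\gamma_t(\sigma,\tau)\leq u+q(c_t-u)+\e+\chi_{\N\setminus N}(t)(1-\bar\lambda_t)+o(1).$$
Now $\mu((c_t)_t)\leq\alpha r+(1-\alpha)r^-+\nu(N)\leq u+\nu(N)$, and the sequence $\chi_{\N\setminus N}(1-\bar\lambda)$ has $\mu$-integral at most $\rho(\N\setminus N)+\e$. Hence $\mu(\gamma(\sigma,\tau))\leq u+3\e$.
\end{proof}

\subsection{The Big Match}

The Big Match is the absorbing game
$$\begin{pmatrix}0&1\\1^*&0^*\end{pmatrix},$$
in which Player 1 chooses the row, and a star means that the game is absorbed with that payoff. For $0<u<1$, we have $\val D_u=0$. The only safe action is the top row, so $r^-(u)=0$. Also,
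$$\val(g+sD_u)=\val\begin{pmatrix}0&1\\1+s(1-u)&-su\end{pmatrix}=\frac{1+s(1-u)}{2+s},$$
so $r(u)=1-u$. Letting $y$ give the left column probability slightly less than $u$ shows that $r^+(u)=1-u$. Theorem \ref{main} therefore yields:

\begin{corollary}
\label{bigmatch}
Suppose $\mu$ is a diffuse probability charge and $\alpha=\alpha(\mu)$. Then the Big Match has lower value $\alpha/(1+\alpha)$ and upper value $1/2$. It has a value if and only if $\mu$ is tame.
\end{corollary}

In particular, the Banach limit with lower value $0$ that is constructed in \cite{Ney26} is wild. We can also dispense with diffuseness. Neyman \cite{Ney26} shows that the upper value of the Big Match is $1/2$ under every probability charge, so only the lower value is at issue.

\begin{corollary}
Suppose $\mu$ is a probability charge. Let $w_t=\mu(\{t\})$, $m_t=\mu(\{t+1,t+2,\dots\})$, and $m=\lim_tm_t$. If $m=0$, then the Big Match has lower value $1/2$. Otherwise, write $\mu=\sum_tw_t\delta_t+m\mu_0$, where $\delta_t$ is the point mass at $t$, and let $\alpha=\alpha(\mu_0)$. Then
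$$\lv(\mu)=\frac12-\frac{1-\alpha}{2(1+\alpha)}\prod_{t=1}^\infty\frac{m_t}{m_t+2w_t},$$
and the game has a value if and only if $\mu_0$ is tame.
\end{corollary}

\begin{proof}
When $m_n>0$, let $\mu^n(A)=\mu(A+n)/m_n$. Let $v=\lv(\mu^1)$, or $v=0$ if $m_1=0$. If the first stage does not absorb, then the players choose their continuation strategies separately for each observed column. Hence, writing $x$ for the probability of the bottom row at that stage,
$$\lv(\mu)=\max_{0\leq x\leq1}\min\{x+(1-x)m_1v,\ (1-x)(w_1+m_1v)\}=\frac{w_1+m_1v}{m_1+2w_1}.$$
Iterating, we find that $\lv(\mu)=1/2$ if some $m_n$ vanishes, and otherwise
$$\frac12-\lv(\mu)=\Big(\frac12-\lv(\mu^n)\Big)\prod_{t\leq n}\frac{m_t}{m_t+2w_t}.$$
The product is at most $m_n$, which settles the case $m=0$. Suppose $m>0$. The same identity, applied to $\mu_0$, shows that $\lv(\mu_0^n)=\lv(\mu_0)=\alpha/(1+\alpha)$. Furthermore, $|\lv(\mu^n)-\lv(\mu_0^n)|\leq\|\mu^n-\mu_0^n\|\to0$, and the formula follows. The infinite product is positive because $\sum_tw_t/m_t<\infty$.
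\end{proof}

\section{Measurable charges}
\label{measurable}

Following Fremlin and Talagrand \cite{FT}, we call a diffuse charge $\mu$ \emph{measurable} if the function $a\mapsto\mu(a)$ is measurable for the completion of $P_{1/2}$. This controls $\mu$ on a compact set of large measure. Proposition \ref{wild} concerns the closed convex hull of such a set, and $\mu$ need not commute with expectations. To pass from one to the other, we use the solution by Hua, Song and Tudose \cite{HST} of Talagrand's convexity problem \cite{Tal}. We need only the following weak form of it. Recall that a set $A$ is \emph{balanced} if $sA\subseteq A$ whenever $|s|\leq1$.

\begin{fact}[Hua--Song--Tudose]
\label{hst}
There is an integer $q$ with the following property. For every $n$ and every compact balanced $A\subseteq\R^n$ of standard Gaussian measure at least $9/10$, the sum $A+\dots+A$ of $q$ copies of $A$ contains a convex set of standard Gaussian measure at least $1/2$.
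\end{fact}

After doubling $q$, we may take the convex set $K$ to be compact and symmetric, by passing to the closed convex hull of $K\cup-K$. In this form the statement extends to $\R^\N$, with the product topology and the product Gaussian measure $\Gamma$. To see this, let $A\subseteq\R^\N$ be compact and balanced with $\Gamma(A)\geq9/10$, and let $A'$ be the sum of $q$ copies of $A$. Then $A'$ is a compact subset of some box $\prod_t[-b_t,b_t]$, and this box has positive measure. The projection of $A'$ to $\R^n$ contains a compact symmetric convex set $K_n$ of measure at least $1/2$. The sets $K_n\times\prod_{t>n}[-b_t,b_t]$ have measure at least $1/2-o(1)$. Some subsequence of them converges in the Hausdorff metric of the box. The limit is a compact symmetric convex subset of $A'$ of measure at least $1/2$.

\begin{theorem}
\label{equiv}
For a diffuse probability charge $\mu$, the following are equivalent:
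\begin{enumerate}
\item\label{e-tame} $\mu$ is tame.
\item\label{e-all} Every absorbing game has a value under $\mu$.
\item\label{e-bm} The Big Match has a value under $\mu$.
\item\label{e-lln} $\mu(a)=1/2$ for $P_{1/2}$-almost every $a\subseteq\N$.
\item\label{e-meas} $\mu$ is measurable.
\end{enumerate}
\end{theorem}

\begin{proof}
The first three conditions are equivalent by Theorem \ref{main} and Corollary \ref{bigmatch}. Suppose $\mu$ is tame. Apply Corollary \ref{lln} with $\pi=1/2$, with $\e=2^{-n}$, and with point masses $\lambda$. By the Borel--Cantelli lemma, $\mu(a)\leq1/2$ almost surely. Passing to complements gives (\ref{e-lln}). Clearly (\ref{e-lln}) implies (\ref{e-meas}). Conversely, a measurable $\mu$ is almost surely constant by the zero-one law, and complementation shows that the constant is $1/2$.

It remains to show that (\ref{e-lln}) implies (\ref{e-tame}). Fix $k\geq1$, and let $\eta^1,\dots,\eta^k$ be independent sequences of independent fair signs. The coordinatewise product of any nonempty subfamily is again such a sequence, so its $\mu$-integral is almost surely $0$. Expanding $\prod_{i\leq k}(1+\eta^i)/2$, we see that this indicator almost surely has $\mu$-integral $2^{-k}$. This holds on a $\sigma$-compact set of full measure, whose image is also $\sigma$-compact. Hence $\mu(a)=2^{-k}$ for $P_{2^{-k}}$-almost every $a$.

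Choose $M$ so that a standard Gaussian variable exceeds $M$ in absolute value with probability $2^{-k}$. By the above, there is a compact $A\subseteq\R^\N$ with $\Gamma(A)\geq9/10$ such that
$$\mu\{t : |\xi_t|>M\}\leq2^{-k}\qquad\text{for all }\xi\in A.$$
Replacing $A$ by $[-1,1]\cdot A$, we may assume that it is balanced. By Fact \ref{hst} and the discussion after it, there is a compact symmetric convex $K$ with $\Gamma(K)\geq1/2$ such that
\begin{equation}
\label{onK}
\mu\{t : |\xi_t|>qM\}\leq q2^{-k}\qquad\text{for all }\xi\in K.
\end{equation}
Let $\|\cdot\|_K : \R^\N\to[0,\infty]$ be the Minkowski functional of $K$. It is a supremum of continuous linear functionals, so Jensen's inequality applies to it. It is also a measurable seminorm that is finite with positive probability. By the Gaussian zero-one law and Fernique's theorem \cite[Chapter 2]{Bog}, $C=\int\|\xi\|_K\,d\Gamma(\xi)$ is finite.

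Let $\eta$ be a sequence of independent fair signs, and put $\Psi(f)=\E\|\eta f\|_K$. Then $\int\Psi\,d\Gamma=C$. If $|f|\leq|h|$, then $f$ is the mean of $h$ multiplied by a suitable random sequence of signs, so $\Psi(f)\leq\Psi(h)$. Given $L>0$, the set $a=\{t : |\xi_t|>L\}$ has law $P_\pi$ under $\Gamma$ for some $\pi\in(0,1)$, and $L\Psi(\chi_a)\leq\Psi(\xi)$. It follows that the Borel set
$$B=\{a : \Psi(\chi_a)\leq C/L\}$$
has positive $P_\pi$-measure.

Let $\nu$ be the wild part of $\mu$, and let $\e\in(0,1)$. By Proposition \ref{wild}, there is a Borel probability $\lambda$ on $B$ with $\nu(1-\bar\lambda)\leq\e$. By Jensen's inequality, $\Psi(\bar\lambda)\leq C/L$. So $\eta\bar\lambda\in(C/L)K$ for some choice of signs $\eta$. By \eqref{onK},
$$\nu(\N)\leq\e+\mu(\bar\lambda)\leq\e+CqM/L+q2^{-k}.$$
Letting $\e\to0$, then $L\to\infty$, and finally $k\to\infty$, we conclude that $\nu=0$.
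\end{proof}

By Theorem \ref{equiv}, every measurable charge below $\mu$ is tame, and so by \eqref{split} it lies below the tame part of $\mu$. Thus the number $\alpha$ in Theorem \ref{main} can be described without reference to thin families: it is the mass of the largest measurable charge dominated by $\mu$.

\end{document}
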